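\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\DHm}{\mathrm{DH}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\cmu}{\bm{\check{\mu}}}
\newcommand{\NAmu}{\bm{\check{\mu}}_{\mathrm{NA}}}
\newcommand{\cW}{\check{\mathcal{W}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}

\title[The minimax equality for Perelman's $\mu$-entropy]{The minimax equality for Perelman's $\mu$-entropy on polarized manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
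Inoue bounded Perelman's $\mu$-entropy $\cmu^\lambda$ of K\"ahler metrics from below by the $\mu$-entropy of test configurations, and conjectured that the bound is sharp for $\lambda\le 0$. We prove this for every polarized manifold, with smooth metrics on one side and ample test configurations on the other. The range is optimal: for each $\lambda>0$ the bound is strict on some polarized elliptic curve. We also decide the two other equalities in Inoue's conjecture. One of them always holds and the other is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the duality between K\"ahler metrics and degenerations which Inoue \cite{Ino1,Ino2} found in Perelman's entropy \cite{Per}. We show that it has no gap when $\lambda\le0$, whether or not a canonical metric exists.

\subsection{Backgrounds: two $\mu$-entropies}

\subsubsection{$\mu$-entropy of K\"ahler metrics}

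Let $X$ be a projective manifold of dimension $n$ and $L$ an ample $\mathbb Q$-line bundle. Let $\mathcal H(X,L)$ be the space of K\"ahler metrics in $c_1(L)$. We write $V=(L^n)/n!$ and $\omega^{[n]}=\omega^n/n!$. For $\omega\in\mathcal H(X,L)$, a Lipschitz function $f$ and $\lambda\in\mathbb R$, put
\begin{gather*}
Z_f=\int_Xe^f\omega^{[n]},\qquad Q(\omega,f)=\int_X(s(\omega)+|\partial f|^2)e^f\omega^{[n]},\\
\cW^\lambda(\omega,f)=-\frac{Q(\omega,f)}{Z_f}+\lambda\Big(\frac1{Z_f}\int_X(n+f)e^f\omega^{[n]}-\log Z_f\Big).
\end{gather*}
The \textit{$\mu$-entropy} is $\cmu^\lambda(\omega)=\sup_f\cW^\lambda(\omega,f)$. For $\lambda\le0$, its minimizers are the $\mu^\lambda$-cscK metrics \cite[Theorem 1.4]{Ino1}.

\subsubsection{$\mu$-entropy of test configurations}

Test configurations are normal and ample unless we say otherwise. Let $\DHm_\cL$ be the Duistermaat--Heckman measure of $(\cX,\cL)$, with total mass $V$ and the sign convention of \cite{BHJ1}. For $\rho\ge0$, put
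\begin{gather*}
Z_\cL(\rho)=\int_{\mathbb R}e^{-\rho x}\DHm_\cL,\qquad
N_\cL(\rho)=(K_X.e^L)-\rho\,(K^{\log}_{\bar\cX/\mathbb P^1}.e^{\bar\cL};\rho),\\
\sigma_\cL(\rho)=n+\rho\frac{Z_\cL'(\rho)}{Z_\cL(\rho)}-\log Z_\cL(\rho),\qquad
\NAmu^\lambda(\cX,\cL;\rho)=2\pi\frac{N_\cL(\rho)}{Z_\cL(\rho)}+\lambda\sigma_\cL(\rho).
\end{gather*}
An elementary expression for the equivariant intersection $N_\cL$ is recalled in (\ref{N}). A normalized base change of degree $d$ replaces $\rho$ by $d\rho$ in these functions. The invariant $\cmu^\lambda(\cX,\cL;\rho)$ of \cite{Ino1} uses $K_{\bar\cX/\mathbb P^1}$ in place of $K^{\log}_{\bar\cX/\mathbb P^1}$. It is at most $\NAmu^\lambda$, with equality when $\cX_0$ is reduced \cite[Section 1.1]{Ino2}. Hence the two invariants have the same supremum.

\subsubsection{The minimax conjecture}

Inoue's inequality \cite[Theorem 1.5]{Ino1} states that, for every $\lambda$,
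\begin{equation}\label{Inoue}
\sup_{(\cX,\cL;\rho)}\NAmu^\lambda(\cX,\cL;\rho)\le\inf_{\omega\in\mathcal H(X,L)}\cmu^\lambda(\omega).
\end{equation}
Let $\ell$ be the geodesic ray of $(\cX,\cL)$ starting at $\omega$, parametrized so that $(\dot\ell_0)_*\omega^{[n]}=\DHm_\cL$. Put $\cW^\lambda(\omega;\cX,\cL,\rho)=\cW^\lambda(\omega,-\rho\dot\ell_0)$. Conjecture 1.8 of \cite{Ino1} predicts that (\ref{Inoue}) is an equality for $\lambda\le0$ (see also \cite[Conjecture 1.14]{Ino2}), and that
\begin{align}
\NAmu^\lambda(\cX,\cL;\rho)&=\inf_\omega\cW^\lambda(\omega;\cX,\cL,\rho),\label{partial inf}\\
\cmu^\lambda(\omega)&=\sup_{(\cX,\cL;\rho)}\cW^\lambda(\omega;\cX,\cL,\rho).\label{partial sup}
\end{align}

For $\lambda\le0$, equality in (\ref{Inoue}) was known when a $\mu^\lambda$-cscK metric exists \cite{Ino1}. The maximization on the left is studied for toric varieties in \cite{Ino3}. Several parallel statements are known. Dervan--Sz\'ekelyhidi \cite{DS} treated Fano manifolds with $L=-K_X$ and $\lambda=2\pi$, in terms of the $H$-invariant. The sharpness of Donaldson's bound on the Calabi functional \cite{Don} was proved on metric completions by Xia \cite{Xia}, and recently in full by Hisamoto \cite{His2}, using Trusiani's special Fujita approximations \cite{Tru}. The last two proofs of sharpness rest on the fact that the Calabi functional measures the slope of the convex Mabuchi functional. No such description of $\cmu^\lambda$ is available.

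\subsection{Main results}

\subsubsection{Statements}

\begin{thm}\label{main}
For every polarized manifold $(X,L)$ and every $\lambda\le0$, we have
\[ \sup_{(\cX,\cL),\,\rho\ge0}\cmu^\lambda(\cX,\cL;\rho)=\sup_{(\cX,\cL),\,\rho\ge0}\NAmu^\lambda(\cX,\cL;\rho)=\inf_{\omega\in\mathcal H(X,L)}\cmu^\lambda(\omega). \]
\end{thm}

We do not claim that the supremum is attained. The assumption on $\lambda$ cannot be relaxed.

\begin{thm}\label{sharp}
For every $\lambda>0$, there is an elliptic curve with an ample $\mathbb Q$-line bundle for which (\ref{Inoue}) is strict.
\end{thm}

The next result decides the rest of the conjecture.

\begin{thm}\label{partial}
\leavevmode
\begin{enumerate}
\item The equality (\ref{partial inf}) holds for all $(X,L)$, $(\cX,\cL;\rho)$ and $\lambda\in\mathbb R$.
\item There is a K\"ahler metric on an elliptic curve for which (\ref{partial sup}) fails for every $\lambda\le0$.
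\end{enumerate}
\end{thm}

\subsubsection{The method and its sources}

We regard the $\mu$-entropy as a derivative at $t=0$ along the classes $(1-t\lambda)L-2\pi tK_X$, and work with a difference quotient. In section \ref{flow}, a subgeodesic in the perturbed class drives a K\"ahler--Ricci flow in $L$. The $\mu$-entropy along this flow is bounded by the ratio of two volume forms. In section \ref{geodesics}, a fixed point argument matches these volume forms at the end of an arbitrarily long geodesic. In section \ref{algebra}, we turn the geodesics into a test configuration of the perturbed class. Its adjoint canonical model is a test configuration of $L$ whose $\mu$-entropy is almost optimal. Theorems \ref{sharp} and \ref{partial} are proved in section \ref{Observations}.

The use of a difference quotient for the entropy is modelled on the Aubin--Yau deformations and log discrepancy models of Darvas--Zhang \cite{DZ1,DZ2}. Ours is parabolic and moves the polarization. The latter feature makes \cite{BCHM} applicable, so we do not need \cite{Tru}. The minimal model program was applied to test configurations by Li--Xu \cite{LX}. The evolution equation (\ref{heat}) is a variant of Berman's \cite{Ber1}. A geodesic coupled with an equation at its endpoint also appears in \cite{His2}. We further borrow an entropy argument from Di Nezza--Lu \cite{DL}, the multiplier ideal approximation from \cite{BBJ}, and the truncation of test configurations from \cite{Ino2}.

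\subsubsection{Conventions}

We put $dd^c=\sqrt{-1}\partial\bar\partial$, $\omega_\phi=\omega+dd^c\phi$, $\Delta f=\tr_\omega dd^cf$, $|\partial f|^2=\tr_\omega(\sqrt{-1}\partial f\wedge\bar\partial f)$ and $s(\omega)=\tr_\omega\Ric(\omega)$. Thus $\Ric(\omega)\in-2\pi c_1(K_X)$. A path $\psi_\tau$ is an \textit{$\omega$-subgeodesic} if $(x,\zeta)\mapsto\psi_{\zeta+\bar\zeta}(x)$ is $\omega$-psh. For a smooth path of K\"ahler potentials, this means $c(\psi):=\ddot\psi-|\partial\dot\psi|^2_{\omega_\psi}\ge0$. The coordinate $z$ on the base of a test configuration is related to time by $|z|^2=e^{-2\pi\tau}$.

\section{Perelman's $\mu$-entropy along a twisted K\"ahler--Ricci flow}\label{flow}

\subsection{Upper bound by a test function}

For a K\"ahler metric $\omega$ and $f\in C^\infty(X)$, put $S_f=s(\omega)-2\Delta f-|\partial f|^2$. Integration by parts gives
\begin{equation}\label{square}
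Q(\omega,g)=\int_X\big(S_f+|\partial(g-f)|^2\big)e^g\omega^{[n]}
\end{equation}
for every Lipschitz function $g$.

\begin{lem}\label{super}
If $\lambda\le0$, then $\cmu^\lambda(\omega)\le-\min_X(S_f-\lambda(n+f))-\lambda\log Z_f$.
\end{lem}

\begin{proof}
Add a constant to $g$ so that $Z_g=Z_f$. By (\ref{square}),
\begin{equation}\label{deficit}
\begin{split}
\cW^\lambda(\omega,g)={}&-\frac1{Z_f}\int_X\big(S_f-\lambda(n+f)\big)e^g\omega^{[n]}-\lambda\log Z_f\\
&-\frac1{Z_f}\int_X\big(|\partial(g-f)|^2-\lambda(g-f)\big)e^g\omega^{[n]}.
\end{split}
\end{equation}
Jensen's inequality gives $\int_X(g-f)e^g\omega^{[n]}\ge0$, so the last integral is non-negative.
\end{proof}

\subsection{The flow driven by a subgeodesic}

Until the end of section \ref{algebra}, we fix $\lambda\le0$ and $\omega\in\mathcal H(X,L)$. We put $dV=\omega^{[n]}$ and $\mu_*=\inf\cmu^\lambda$, which is finite by (\ref{Inoue}). We assume $\lambda\in2\pi\mathbb Q$, and remove this assumption in section \ref{conclusion}. For $t>0$ with $\kappa:=2\pi t\in\mathbb Q$, put
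\[ a=1-t\lambda\ge1,\qquad M=aL-\kappa K_X,\qquad\theta=a\omega+t\Ric(\omega)\in c_1(M). \]
We take $t$ so small that $\theta$ is K\"ahler. Then $M$ is an ample $\mathbb Q$-line bundle.

For $\psi\in C^\infty(X\times[0,T])$, let $\phi=R\psi$ be the path of K\"ahler potentials solving
\begin{equation}\label{KRF}
e^{-\dot\phi}\omega_\phi^{[n]}=e^{(a\phi-\psi)/t}dV,\qquad\omega_{\phi_0}^{[n]}=e^{(a\phi_0-\psi_0)/t}dV.
\end{equation}
The initial value is given by the Aubin--Yau theorem, and $\dot\phi_0=0$. Since the class is fixed, the flow has a smooth solution on all of $[0,T]$ (see \cite{Cao,To}). By the maximum principle, $R$ is order preserving. Moreover $R0=0$, and $R(\psi+b)=R\psi+b/a$ for constants $b$. So $R$ is Lipschitz in the sup norm and extends to continuous $\psi$.

\begin{prop}\label{flow estimates}
Let $\psi$ be a smooth $\theta$-subgeodesic of K\"ahler potentials with $|\dot\psi|\le B$. Put $\phi=R\psi$, $f=-\dot\phi$ and $Y(\tau)=\int_Xe^{f_\tau}\omega_{\phi_\tau}^{[n]}$.
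\begin{enumerate}
\item We have $|\dot\phi|\le B$ and $c(\phi)\ge-(B/t)e^{-\tau/t}$.
\item We have $\log Y(\tau)\ge\log Y(T)-Be^{-\tau/t}$.
\item With respect to the metric $\omega_\phi$, we have
\[ S_f-\lambda(n+f)\ge c(\phi)+\frac1t\log\frac{e^{-\dot\psi}\theta_\psi^n}{e^{-\dot\phi}\omega_\phi^n}. \]
\end{enumerate}
\end{prop}

\begin{proof}
All operators refer to $\omega_\phi$. Applying $\partial_\tau$ and $dd^c$ to the logarithm of (\ref{KRF}), we get
\begin{equation}\label{derived}
\ddot\phi=\Delta\dot\phi-\frac{a\dot\phi-\dot\psi}t,\qquad\Ric(\omega_\phi)+dd^c\dot\phi=\frac{\theta_\psi-a\omega_\phi}t.
\end{equation}
The first equation and $\dot\phi_0=0$ give $|\dot\phi|\le B$. Let $\xi$ be the $(1,0)$-gradient of $\dot\phi$, and regard $(1,1)$-forms as hermitian forms. From (\ref{derived}) and the Bochner formula, we obtain
\begin{align*}
(\partial_\tau-\Delta)\ddot\phi&=-|\nabla\bar\nabla\dot\phi|^2-\frac{a\ddot\phi-\ddot\psi}t,\\
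(\partial_\tau-\Delta)|\partial\dot\phi|^2&=-|\nabla\bar\nabla\dot\phi|^2-|\nabla\nabla\dot\phi|^2-\frac2t\mathrm{Re}\,\xi(a\dot\phi-\dot\psi)-\frac{(\theta_\psi-a\omega_\phi)(\xi,\bar\xi)}t.
\end{align*}
Subtracting,
\begin{equation}\label{heat}
\Big(\partial_\tau-\Delta+\frac at\Big)c(\phi)=|\nabla\nabla\dot\phi|^2+\frac1t\big(\ddot\psi-2\mathrm{Re}\,\xi(\dot\psi)+\theta_\psi(\xi,\bar\xi)\big).
\end{equation}
The last bracket is the value of $\theta+dd^c\psi$, taken on the product space, on the vector $\partial_\zeta-\xi$. It is therefore non-negative. As $c(\phi)=\dot\psi_0/t$ at $\tau=0$, the maximum principle proves (1).

Integration by parts gives $Y'=-\int_Xc(\phi)e^f\omega_\phi^{[n]}$, so (2) follows from (1).

Finally, (\ref{derived}) reads
\[ s(\omega_\phi)-\Delta f=\frac{\tr_{\omega_\phi}\theta_\psi-an}t,\qquad-\Delta f-|\partial f|^2=c(\phi)-\frac{af+\dot\psi}t. \]
Adding these and using $a=1-t\lambda$, we get
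\[ S_f-\lambda(n+f)=c(\phi)+t^{-1}(\tr_{\omega_\phi}\theta_\psi-n+\dot\phi-\dot\psi). \]
Now (3) follows from $\tr_{\omega_\phi}\theta_\psi-n\ge\log(\theta_\psi^n/\omega_\phi^n)$.
\end{proof}

\section{Geodesics with prescribed terminal measure}\label{geodesics}

In this section $t$ is fixed and $T\ge1$. Constants $C$ may depend on $t$, but not on $T$, $\tau$ or the parameter $\e$ below.

\subsection{Preparations}

We collect the facts that we need. They are stated for $\theta$ and apply equally to $\omega$. Let $\mathsf E$ be the Monge--Amp\`ere energy, normalized by $\mathsf E(0)=0$ and $d\mathsf E_u=\theta_u^{[n]}$. It is concave along affine paths.

\smallskip
\noindent(K) Let $r>1$, $\beta>0$ and $0<g\in L^r$. If $g$ has the right mass, then $\theta_u^{[n]}=g\,dV$ has a unique continuous $\theta$-psh solution with $\sup u=0$, which is smooth if $g$ is. The solutions with $\|g\|_r$ bounded form a relatively compact subset of $C^0(X)$. The equation $\theta_u^{[n]}=e^{\beta u}g\,dV$ also has a continuous solution, and its bounded subsolutions lie below its bounded supersolutions. See \cite{Kol1,Kol2,GZ}.

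\smallskip
\noindent(MT) For $k>0$ and continuous $\theta$-psh $u$ with $\sup u=0$, we have $\log\int_Xe^{-ku}dV\le C_k(1-\mathsf E(u))$ \cite{BB2}. For small $k$, the left hand side is bounded independently of $u$ \cite{GZ}.

\smallskip
\noindent(G) For continuous $\theta$-psh $u$, let $G_T(u)$ be the weak geodesic from $0$ to $u$ on $[0,T]$. It is the largest subgeodesic with at most these boundary values. It is continuous and increasing in $u$, and $G_T(u+b)_\tau=G_T(u)_\tau+b\tau/T$. Its slopes in $\tau$ lie between $\inf u/T$ and $\sup u/T$, and $\mathsf E$ is affine along it \cite{GZ}. Suppose $u$ is a K\"ahler potential. Then $G_T(u)$ is $C^{1,1}$, and it is a $C^1$-limit of smooth subgeodesics of K\"ahler potentials with the same endpoints \cite{Chen,CTW}. The law of its velocity with respect to the Monge--Amp\`ere measure is independent of $\tau\in[0,T]$ \cite{Bern}. The Mabuchi functional is convex along it \cite{BB1}.

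\begin{lem}\label{domination}
Let $r>1$, $\beta>0$ and $0<\eta\le1$. Suppose that bounded $\theta$-psh functions $w,\chi$ and $0<g\in L^r$ satisfy $\theta_w^{[n]}\le e^{\beta(w-(1-\eta)\chi)}g\,dV$. Then
\[ w\ge(1-\eta)\chi-\beta^{-1}\log\|g\|_r-C(r,\beta,\eta). \]
In particular, $\theta_u^{[n]}=g\,dV$ implies $\operatorname{osc}u\le C(1+\log_+\|g\|_2)$.
\end{lem}

\begin{proof}
By (K), there is a $\theta$-psh $v$ with $-C\le v\le0$ and $\theta_v^{[n]}\ge c_1g\,dV/\|g\|_r$, where $C$ and $c_1>0$ do not depend on $g$. Define $b$ by $e^{-\beta b}=c_1\eta^n/\|g\|_r$. Then $(1-\eta)\chi+\eta v-b$ is a subsolution of the equation of which $w$ is a supersolution. This proves the first claim.

For the second claim, normalize $\sup u=0$ and apply the first with $\eta=1$ and the density $ge^{-\beta u}$. For small $\beta$, we have $\|ge^{-\beta u}\|_{3/2}\le\|g\|_2\|e^{-\beta u}\|_6\le C\|g\|_2$.
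\end{proof}

\subsection{A fixed point}

Put $\delta=t^2/V$. For continuous $\theta$-psh $u$ and $0<\e<1$, put $\psi=G_T(u)$ and $\phi=R\psi$, and define
\[ h^\e(u)=\frac{\psi_{T-\e}-u}\e,\qquad\mathsf p(u)=\frac{e^{(a\phi_T-u)/t}}{\int_Xe^{(a\phi_T-u)/t}dV}. \]
Both maps are continuous in the sup norm.

\begin{prop}\label{fixed point}
There is a continuous $\theta$-psh $u$ with
\[ e^{h^\e(u)}\theta_u^{[n]}=(\mathsf p(u)+\delta)dV,\qquad|u|\le CT,\qquad\|\theta_u^{[n]}/dV\|_2\le e^{CT}. \]
\end{prop}

\begin{proof}
Let $p\in L^2$ be a probability density. We first solve
\begin{equation}\label{frozen}
e^{h^\e(u)}\theta_u^{[n]}=(p+\delta)dV.
\end{equation}
Send $u$ to the solution $u'$ of $\theta_{u'}^{[n]}=e^{(u'-G_T(u)_{T-\e})/\e}(p+\delta)dV$. By (K) and (G), this map contracts the sup norm by the factor $1-\e/T$. Hence (\ref{frozen}) has a unique continuous solution $u=u_p$.

Next we estimate $\mathsf p(u)$ independently of $p$. Convexity in $\tau$ gives $h^\e(u)\le-u/T$, so $\theta_u^{[n]}\ge\delta e^{u/T}dV$. Integrating and using Jensen's inequality, we get $\int_Xu\,dV\le CT$. Therefore
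\begin{equation}\label{sup}
\sup u\le CT,\qquad h^\e(u)\ge-C.
\end{equation}
Since $\mathsf E$ is concave, and affine along $\psi=G_T(u)$, we also have
\[ -\frac{\mathsf E(u)}T=\frac{\mathsf E(\psi_{T-\e})-\mathsf E(u)}\e\le\int_Xh^\e(u)\theta_u^{[n]}\le\int_Xe^{h^\e(u)}\theta_u^{[n]}=1+t^2. \]
Thus $|\sup u|\le CT$, and (MT) gives $\|e^{-u/t}\|_2\le e^{CT}$.

By (G) and (\ref{sup}), $u-CT\le\psi\le CT$. Regard $u$ as a constant path. Then $w=Ru$ is a constant path with $\int_Xe^{(aw-u)/t}dV=V$. This is clear for smooth $u$, and follows in general by continuity. Monotonicity of $R$ gives $aw-CT\le a\phi_T\le CT$. So the denominator of $\mathsf p(u)$ is at least $Ve^{-CT/t}$, and the numerator is at most $e^{(CT-u)/t}$. We conclude that $\|\mathsf p(u_p)\|_2\le e^{C_1T}$, with $C_1$ independent of $p$.

Let $\mathcal K\subset L^2$ be the closed convex set of probability densities of norm at most $e^{C_1T}$. For $p\in\mathcal K$, (\ref{sup}) gives $\|\theta_{u_p}^{[n]}/dV\|_2\le e^{CT}$, so $|u_p|\le CT$ by Lemma \ref{domination}. By (K), the functions $u_p$ form a relatively compact subset of $C^0(X)$. Together with uniqueness in (\ref{frozen}), this shows that $p\mapsto u_p$ is continuous. Schauder's theorem now gives a fixed point of $p\mapsto\mathsf p(u_p)$ in $\mathcal K$.
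\end{proof}

\subsection{Smoothing}

For continuous $\omega$-psh $w$, let $\gamma$ be the $\omega$-geodesic from $0$ to $w$ on $[0,\tau]$, and put
\[ \cV_\tau(w)=\int_Xe^{-\dot\gamma_0}dV. \]
This is decreasing in $w$, and $\cV_\tau(w+b)=e^{-b/\tau}\cV_\tau(w)$. In particular it is continuous in the sup norm.

\begin{prop}\label{segments}
For every $T\ge1$, there is a continuous $\theta$-geodesic $\psi=\psi^T$ on $[0,T]$ with $\psi_0=0$ and $|\dot\psi|\le C$, such that $\phi=\phi^T=R\psi$ satisfies the following.
\begin{enumerate}
\item $\int_Xe^{-\psi_\tau/\tau}\theta^{[n]}\le1+t^2$ for $0<\tau\le T$.
\item $\omega_{\phi_\tau}^{[n]}\le Ce^{(a\phi_\tau-\psi_\tau)/t}dV$ for $0\le\tau\le T$.
\item $\log\cV_\tau(\phi_\tau)\ge t\mu_*/a-C/\tau$ for $1\le\tau\le T$.
\end{enumerate}
\end{prop}

\begin{proof}
By (K), the solutions in Proposition \ref{fixed point} converge uniformly to some $u$ along a sequence $\e_j\to0$. Put $\psi=G_T(u)$ and $q=\mathsf p(u)+\delta$. The $j$-th solution has a continuous positive density, which we approximate uniformly by smooth densities. By (K), we obtain K\"ahler potentials $u_j$ within $\e_j^2$ of the $j$-th solution such that
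\[ e^{g_j}\nu_j=q_j\,dV,\qquad g_j:=h^{\e_j}(u_j),\quad\nu_j:=\theta_{u_j}^{[n]}, \]
with $q_j\to q$ uniformly. Let $-h_j$ be the terminal velocity of $G_T(u_j)$. Then $-C\le h_j\le g_j\le C$. By convexity in $\tau$ and the conservation law in (G),
\[ \int_Xe^{-G_T(u_j)_\tau/\tau}\theta^{[n]}\le\int_Xe^{h_j}\nu_j\le\int_Xq_j\,dV. \]
Letting $j\to\infty$ proves (1).

\textit{Step 1: $g_j-h_j\to0$ in $L^1$.}
Put $w_j=G_T(u_j)_{T-\e_j}$ and $\nu_j'=\theta_{w_j}^{[n]}$. Both $u_j$ and $w_j$ converge uniformly to $u$. Concavity of $\mathsf E$ gives
\[ \int_Xh_j\nu_j=\frac{\mathsf E(w_j)-\mathsf E(u_j)}{\e_j}\ge\int_Xg_j\nu_j'. \]
Write $\Ent(\nu)=\int_X\log(\nu/dV)\,\nu$. Since $\int_X\log(\nu_j'/\nu_j)\nu_j'\ge0$, we obtain
\begin{align*}
0\le\int_X(g_j-h_j)\nu_j&\le\int_Xg_j(\nu_j-\nu_j')\\
&\le\Ent(\nu_j')-\Ent(\nu_j)+\int_X\log q_j\,(\nu_j-\nu_j').
\end{align*}
The last integral tends to $0$, because $\log q_j$ converges uniformly and $\nu_j-\nu_j'\to0$ weakly. The Mabuchi functional $\mathsf M$ is the sum of the entropy and a term which is continuous under uniform convergence. In particular $\mathsf M(u_j)$ is bounded below. Its convexity gives
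\[ \mathsf M(w_j)-\mathsf M(u_j)\le\frac{\e_j}T\big(\mathsf M(0)-\mathsf M(u_j)\big)\le o(1). \]
Hence $\Ent(\nu_j')-\Ent(\nu_j)\le o(1)$. As $\nu_j\ge C^{-1}dV$, the claim follows.

\textit{Step 2: a pointwise inequality.}
By Step 1, $e^{h_j}\nu_j/dV\to q$ in $L^2$. We repair the error by a perturbation of the kind used in Ko\l odziej's stability estimates. Choose smooth $r_j>(q-e^{h_j}\nu_j/dV)_+$ and numbers $\eta_j\to0$ with $\eta_j^{-n}\|r_j\|_2\to0$. By (K), there are uniformly bounded K\"ahler potentials $v_j$ with $\eta_j^n\theta_{v_j}^{[n]}\ge e^{-h_j}r_j\,dV$. Let $\gamma^j$ be a smooth subgeodesic from $0$ to $u_j$ within $1/j$ of $G_T(u_j)$ in $C^1$, and put
\[ \psi^j=(1-\eta_j)\gamma^j+\eta_jv_j. \]
These are smooth subgeodesics of K\"ahler potentials, with $|\dot\psi^j|\le B$ for some $B$ independent of $j$ and $T$. They converge uniformly to $\psi$, and $\dot\psi^j_T+h_j\to0$ uniformly. Thus
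\[ e^{-\dot\psi_T^j}\theta_{\psi_T^j}^{[n]}\ge(1-o(1))e^{h_j}\big(\nu_j+\eta_j^n\theta_{v_j}^{[n]}\big)\ge(1-o(1))\,\mathsf p(u)\,dV. \]

\textit{Step 3: the flow.}
We apply Proposition \ref{flow estimates} to $\phi^j=R\psi^j$, which converges uniformly to $\phi$. The bound $|\dot\phi^j|\le B$ gives (2). By (\ref{KRF}), the density of $e^{-\dot\phi^j_T}\omega_{\phi^j_T}^{[n]}/Y_j(T)$ converges uniformly to $\mathsf p(u)>0$. So Step 2, Proposition \ref{flow estimates} (3) and Lemma \ref{super} give
\[ \mu_*\le\cmu^\lambda(\omega_{\phi_T^j})\le\Big(\frac1t-\lambda\Big)\log Y_j(T)+\frac Bte^{-T/t}+o(1). \]
Since $1/t-\lambda=a/t$, Proposition \ref{flow estimates} (2) yields
\[ \log Y_j(\tau)\ge t\mu_*/a-2Be^{-\tau/t}-o(1). \]

For $r\in[0,\tau]$, consider the path
\[ \phi_r^j+Bt(e^{-r/t}-e^{-\tau/t})-(Bt+1)(1-r/\tau). \]
It is a subgeodesic by Proposition \ref{flow estimates} (1), and it ends at $\phi^j_\tau$. It starts below $0$ for large $j$, since $\phi_0^j\to0$. So it lies below the geodesic from $0$ to $\phi_\tau^j$, whose terminal velocity is therefore at most $\dot\phi_\tau^j+(Bt+1)/\tau$. The conservation law gives $\cV_\tau(\phi_\tau^j)\ge e^{-(Bt+1)/\tau}Y_j(\tau)$. Letting $j\to\infty$ proves (3).
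\end{proof}

\section{From geodesics to test configurations}\label{algebra}

\subsection{The adjoint model}

\subsubsection{Notation}

We follow \cite{BHJ1}. A component $E$ of the central fibre $\cX_0=\sum m_EE$ defines a valuation $v_E=m_E^{-1}\mathrm{ord}_E|_{\mathbb C(X)}$, with log discrepancy $A(v_E)\ge0$. On a model dominating $X\times\mathbb C$, we have
\[ \cL=L+\sum m_E\varphi_\cL(v_E)E,\qquad K^{\log}_{\cX/\mathbb C}=K_X+\sum m_EA(v_E)E, \]
where pull-backs are omitted. The first equation defines the potential $\varphi_\cL$.

The geodesic ray $\ell^\cL$ of a semiample test configuration defines a locally bounded metric on $\cL$ over the unit disc. It is the largest subgeodesic ray which starts below $0$ and is bounded above as such a metric \cite[Proposition 2.7]{Ber2}. It is locally $C^{1,1}$ \cite{CTW}, and the law of $\dot\ell^\cL_0$ is $\DHm_\cL$ \cite{His1}.

\subsubsection{Construction}

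\begin{prop}\label{pair}
There are a semiample test configuration $(\cX,\cM)$ of $(X,M)$ and a test configuration $(\cY,\cL)$ of $(X,L)$ such that
\begin{enumerate}
\item $a\varphi_\cL(v_E)=\varphi_\cM(v_E)+\kappa A(v_E)$ for every component $E$ of $\cY_0$,
\item $Z_\cM(1)\le1+t^2$,
\item $\log Z_\cL(1)\ge t\mu_*/a-t^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The geodesics $\psi^T$ are uniformly Lipschitz in $\tau$. Along a sequence $T\to\infty$, we therefore have $\psi_\tau^T\to\psi_\tau$ in $L^1(X)$ for every $\tau$. Here $\psi$ is a subgeodesic ray with $|\psi_\tau|\le B\tau$ for some integer $B$. It inherits Proposition \ref{segments} (1). Fix $0<\eta<1$ and a sufficiently divisible integer $k\ge1/(\kappa\eta)$. The constants $C$ below do not depend on $\eta$ or $k$, while the terms $O(1)$ may.

\textit{Step 1: multiplier ideals.}
The function $\psi-B\tau\le0$ extends to a $\theta$-psh function on $X\times\{|z|<1\}$. Let $\mathfrak a$ be the ideal of germs $g$ for which $|g|^2e^{-2\pi k(\psi-B\tau)}$ is locally integrable. It is $\mathbb C^\times$-invariant and cosupported on the central fibre. There is $k_0$, independent of $k$, such that $\mathcal O((k+k_0)M)\otimes\mathfrak a$ is globally generated on $X\times\mathbb C$ \cite[Section 5]{BBJ}. Take an equivariant log resolution $\cX\to X\times\mathbb C$ with snc central fibre, and write $\mathfrak a\mathcal O_\cX=\mathcal O(-D)$. Then
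\[ \cM=M-\frac D{k+k_0}+B\cX_0 \]
is semiample, and $\ell^\cM=B\tau+\frac1{2\pi(k+k_0)}\log|\mathfrak a|^2+O(1)$.

The Ohsawa--Takegoshi theorem gives $2\pi k(\psi-B\tau)\le\log|\mathfrak a|^2+O(1)$. As $\psi-B\tau\le0$, we get $\psi\le\ell^\cM+O(1)$, and hence $\psi\le\ell^\cM$. Thus $\int_Xe^{-\ell_\tau^\cM/\tau}\theta^{[n]}\le1+t^2$, and $\tau\to0$ proves (2). The definition of $\mathfrak a$, together with $\ell^\cM\ge-B\tau$, also gives
\begin{equation}\label{int1}
\int_1^\infty e^{-C\tau}\int_Xe^{2\pi k(\ell_\tau^\cM-\psi_\tau)}dV\,d\tau<\infty.
\end{equation}

\textit{Step 2: the canonical model.}
The divisor $\mathcal N=\cM+\kappa K^{\log}_{\cX/\mathbb C}$ restricts to $aL$ on the general fibre, so it is big over $\mathbb C$. Since $\cX_0$ is principal,
\[ \kappa^{-1}\mathcal N\sim_{\mathbb Q}K_\cX+(\cX_{0,\mathrm{red}}-\epsilon\cX_0)+H, \]
where $\epsilon>0$ is small and rational and $H\sim_{\mathbb Q}\kappa^{-1}\cM$ is general. This pair is klt. By \cite[Theorem 1.2]{BCHM}, the section ring of $\mathcal N$ is finitely generated, and its $\mathrm{Proj}$ is the log canonical model over $\mathbb C$. The $\mathbb C^\times$-action on the ring makes it a normal ample test configuration $(\cY,a\cL)$ of $(X,aL)$. The map $\cX\dashrightarrow\cY$ extracts no divisor. On a common resolution, $\mathcal N-a\cL$ is effective and exceptional over $\cY$. This proves (1).

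Let $y_E$ be local equations of the components of $\cX_0$. As $\mathcal N-a\cL$ is effective and $\kappa=2\pi t$, we have
\[ (a\ell^\cL-\ell^\cM)/t\le-\sum m_EA(v_E)\log|y_E|^2+O(1). \]
On $\cX$, the measure $dV\otimes|dz/z|^2$ has density comparable to $\prod|y_E|^{2m_EA(v_E)-2}$. Every positive power of $|z|$ is integrable against $\prod|y_E|^{-2}$. Therefore
\begin{equation}\label{int2}
\int_1^\infty e^{-\eta\tau}\int_Xe^{(a\ell_\tau^\cL-\ell_\tau^\cM)/t}dV\,d\tau<\infty.
\end{equation}
We also note $\ell^\cL_\tau\le B\tau$, since $a\varphi_\cL\le\varphi_\cM\le B$ at the trivial valuation.

\textit{Step 3: comparison with the flow.}
By (\ref{int1}) and (\ref{int2}), there are arbitrarily large $\tau$ at which the two inner integrals are at most $e^{C\tau}$ and $e^{\eta\tau}$, respectively. For such $\tau$, consider
\[ g=e^{((1-\eta)a\ell_\tau^\cL-\psi_\tau)/t}=\Big(e^{(a\ell_\tau^\cL-\ell_\tau^\cM)/t}\Big)^{1-\eta}\Big(e^{2\pi k(\ell_\tau^\cM-\psi_\tau)}\Big)^{\frac{1-\eta}{\kappa k}}e^{-\eta\psi_\tau/t}. \]
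Define $r$ by $1/r=(1-\eta)(1+\frac1{\kappa k})<1$. H\"older's inequality gives $\|g\|_r\le e^{C\eta\tau}$. By bounded convergence, the same bound holds up to a factor $2$ with $\psi^T_\tau$ in place of $\psi_\tau$, once $T$ is large. Proposition \ref{segments} (2) and Lemma \ref{domination}, applied to $\omega$ with $\beta=a/t$, then give
\[ \phi_\tau^T\ge(1-\eta)\ell_\tau^\cL-C\eta\tau-O(1)\ge\ell_\tau^\cL-C'\eta\tau-O(1), \]
with $O(1)$ independent of $\tau$ and $T$. Since $\cV_\tau(\ell_\tau^\cL)=Z_\cL(1)$, Proposition \ref{segments} (3) yields
\[ \log Z_\cL(1)\ge t\mu_*/a-C'\eta-O(1/\tau). \]
Letting $\tau\to\infty$ proves (3), provided $\eta$ was chosen with $C'\eta\le t^2$.
\end{proof}

\subsection{Estimate of the canonical term}

From now on, constants are independent of $t$.

\subsubsection{Preparations}

Let $(\cY,\cL)$ have reduced central fibre. Write $K_X\sim D_1-D_2$ with general very ample divisors $D_i$, which contain the centre of no non-trivial $v_E$. Let $\mathcal D_i$ be the closure of $D_i\times\mathbb C^\times$. It is a possibly non-normal test configuration of $(D_i,L|_{D_i})$. As equivariant cycles,
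\begin{equation}\label{K}
K^{\log}_{\bar\cY/\mathbb P^1}=\bar{\mathcal D}_1-\bar{\mathcal D}_2+\sum A(v_E)E.
\end{equation}
Put $\DHm_K=\DHm_{\mathcal D_1}-\DHm_{\mathcal D_2}$, and let $\DHm_E$ be the Duistermaat--Heckman measure of $(E,\cL|_E)$. The localization formulas in \cite[Section 1.1]{Ino2} give
\begin{equation}\label{N}
N_\cL(\rho)=\int e^{-\rho x}\DHm_K-\rho\sum_EA(v_E)\int e^{-\rho x}\DHm_E.
\end{equation}

We also use the following results of Boucksom--Jonsson \cite{BJ}. Let $\nu$ be a probability measure supported on finitely many divisorial valuations. Its energy with respect to an ample $L'$ satisfies
\begin{equation}\label{energy}
\|\nu\|_{L'}\ge\mathsf E^{\NA}(\cL')-\int\varphi_{\cL'}\,d\nu
\end{equation}
for every test configuration $\cL'$ of $L'$, with equality when $\nu=\mathrm{MA}(\cL')$. Here $\mathsf E^{\NA}(\cL')$ is the barycentre of $\DHm_{\cL'}$, and $\mathrm{MA}(\cL')$ is the non-archimedean Monge--Amp\`ere measure, which is supported on the valuations $v_E$ of the central fibre. The energy is $C^1$ in $L'$. Let $\nabla\|\nu\|$ be its derivative at $L$ in the direction $K_X$. The H\"older estimate for the derivative \cite[Theorems 2.12 and 2.15]{BJ} gives, for small $\kappa>0$,
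\begin{equation}\label{Holder}
\big|\nabla\|\nu\|\big|\le C\|\nu\|_L,\qquad\big|\|\nu\|_{L-\kappa K_X}-\|\nu\|_L+\kappa\nabla\|\nu\|\big|\le C\kappa^{1+\alpha}\|\nu\|_L,
\end{equation}
where $C,\alpha>0$ depend only on $(X,L)$. Finally, put $\bar S=-n(K_X.L^{n-1})/(L^n)$. For $\nu=\mathrm{MA}(\cL)$, the Mabuchi invariant is
\begin{equation}\label{Mabuchi}
\mathsf M^{\NA}(\cL)=\frac{(K^{\log}_{\bar\cY/\mathbb P^1}.\bar\cL^n)}{(L^n)}+\bar S\,\mathsf E^{\NA}(\cL)=\int A\,d\nu+\nabla\|\nu\|.
\end{equation}

\subsubsection{Truncation}

Put $e_\cL(b)=\int(b-x)_+\DHm_\cL$ and $V_\kappa=((L-\kappa K_X)^n)/n!$. Note that $\rho^2\int e^{-\rho b}e_\cL(b)\,db=Z_\cL(\rho)$ for $\rho>0$.

\begin{prop}\label{truncation}
There are $C_0,C>0$, depending only on $(X,L)$, with the following property. Let $\kappa>0$ be small and rational. Let $(\cY,\cL)$ be a test configuration of $L$ and $\cM$ a semiample test configuration of $L-\kappa K_X$. Suppose $\varphi_\cL(v_E)=\varphi_\cM(v_E)+\kappa A(v_E)$ for all components $E$ of $\cY_0$. Then there is a function $\Lambda\ge0$ on $\mathbb R$ such that
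\begin{gather}
\rho^2\int e^{-\rho b}\Lambda(b)\,db=-N_\cL(\rho)+(C_0-\bar S)Z_\cL(\rho)\qquad(\rho>0),\label{Laplace}\\
\kappa\Lambda(b)\le\frac V{V_\kappa}e_\cM(b)-(1-C_0\kappa-C\kappa^{1+\alpha})e_\cL(b).\label{level}
\end{gather}
\end{prop}

\begin{proof}
A normalized base change of degree $d$ preserves the hypothesis. If $\Lambda_d$ works after the base change, then $d^{-1}\Lambda_d(db)$ works before it. So we may assume that $\cY_0$ is reduced. Put
\[ \Lambda(b)=\sum_EA(v_E)\DHm_E((-\infty,b])-\int(b-x)_+\DHm_K+(C_0-\bar S)e_\cL(b). \]
Then (\ref{Laplace}) follows from (\ref{N}). By right continuity, it suffices to prove $\Lambda(b)\ge0$ and (\ref{level}) for rational $b$ outside the finite set of atoms of the $\DHm_E$.

For sufficiently divisible $k$, the filtration of $(\cY,\cL)$ gives $s\in H^0(X,kL)$ the weight
\[ \mathrm{wt}(s)=\min_E\big(v_E(s)+k\varphi_\cL(v_E)\big) \]
\cite[Section 5]{BHJ1}. Let $(\cY^b,\cL^b)$ be defined by the weights $\min(\mathrm{wt}(s),kb)$. Its Rees algebra is the part $\{l\le kb\}$ of the Rees algebra $\bigoplus z^{-l}F^lH^0(X,kL)$, so it is finitely generated. It is cut out by the non-negativity of the integral valuations
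\[ sz^{-l}\mapsto v_E(s)+k\varphi_\cL(v_E)-l,\qquad sz^{-l}\mapsto kb-l. \]
All of them take the value $1$ at $z$, so the ideal $(z)$ is the intersection of their centres. Thus $\cY^b$ is normal with reduced central fibre, and each component of $\cY_0^b$ is one of these centres. Its valuation $v$ on $X$ therefore satisfies
\begin{equation}\label{cases}
v=v_E\text{ and }\varphi_{\cL^b}(v)=\varphi_\cL(v),\qquad\text{or}\qquad v\text{ is trivial and }\varphi_{\cL^b}(v)=b.
\end{equation}

The quotient by the centre attached to $E$ is the part $\{l\le kb\}$ of the coordinate ring of $E$. Its Hilbert function is $\DHm_E((-\infty,b])k^n+o(k^n)$. Moreover, truncation commutes with restriction to $D_i$, and it pushes Duistermaat--Heckman measures forward by $x\mapsto\min(x,b)$. In particular $\mathsf E^{\NA}(\cL^b)=b-e_\cL(b)/V$. Apply (\ref{K}) and (\ref{Mabuchi}) to $\cL^b-b\cY_0^b$, which has the same Mabuchi invariant as $\cL^b$. We find
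\begin{equation}\label{tomography}
\Lambda(b)=V\,\mathsf M^{\NA}(\cL^b)+C_0e_\cL(b).
\end{equation}

Let $\nu=\mathrm{MA}(\cL^b)$. The inequality $I^{\NA}-J^{\NA}\le nJ^{\NA}$ of \cite{BHJ1} reads
\[ \|\nu\|_L\le n\big(\sup\varphi_{\cL^b}-\mathsf E^{\NA}(\cL^b)\big)\le ne_\cL(b)/V. \]
By (\ref{Holder}) and (\ref{Mabuchi}), we get $\Lambda(b)\ge0$ for a suitable $C_0$.

Truncate the filtration of $\cM$ in the same way. Then $\varphi_{\cM^b}\le\min(\varphi_\cM,b)$ and $\mathsf E^{\NA}(\cM^b)=b-e_\cM(b)/V_\kappa$. By (\ref{cases}) and the hypothesis, $\kappa A\le\varphi_{\cL^b}-\varphi_{\cM^b}$ on the support of $\nu$. So (\ref{energy}) gives
\[ \kappa\int A\,d\nu\le\mathsf E^{\NA}(\cL^b)-\mathsf E^{\NA}(\cM^b)+\|\nu\|_{L-\kappa K_X}-\|\nu\|_L. \]
By (\ref{Holder}) and (\ref{Mabuchi}), this implies
\[ \kappa\,\mathsf M^{\NA}(\cL^b)\le\frac{e_\cM(b)}{V_\kappa}-\frac{e_\cL(b)}V+C\kappa^{1+\alpha}\frac{e_\cL(b)}V. \]
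Together with (\ref{tomography}), this is (\ref{level}).
\end{proof}

\subsection{Proof of the minimax equality}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\lambda\in2\pi\mathbb Q$. Take $\cM$ and $(\cY,\cL)$ from Proposition \ref{pair}. In view of (\ref{Inoue}), it suffices to show $\NAmu^\lambda(\cY,\cL;1)\ge\mu_*-o(1)$ as $t\to0$.

We apply Proposition \ref{truncation} with $\kappa'=\kappa/a$ and $\cM'=\cM/a$. Write $Z=Z_\cL$, $\sigma=\sigma_\cL(1)$ and $c_0=C_0-\bar S$. Let $P(\rho)\ge0$ be the quantity (\ref{Laplace}). We have
\[ Z_{\cM'}(a)=a^{-n}Z_\cM(1)\le1+nt\lambda+O(t^2),\qquad V/V_{\kappa'}=1-\kappa'\bar S+O(t^2). \]
Since $\log Z$ is convex and $Z'(1)/Z(1)=\sigma-n+\log Z(1)$, we also have
\[ Z(a)-1\ge\log Z(a)\ge a\log Z(1)-t\lambda(\sigma-n)\ge t(\mu_*+\lambda n-\lambda\sigma)-at^2. \]
Integrate (\ref{level}) against $a^2e^{-ab}db$, insert these estimates and divide by $t$. We obtain
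\begin{equation}\label{Pa}
0\le\frac{2\pi}aP(a)\le2\pi c_0-\mu_*+\lambda\sigma+o(1)(1+|\lambda\sigma|).
\end{equation}
Jensen's inequality gives $\sigma\ge n-\log V$, so $\lambda\sigma$ is bounded above. By (\ref{Pa}), both $\lambda\sigma$ and $P(a)$ are then bounded.

Next we pass from $\rho=a$ to $\rho=1$. For $b\ge0$ we have $(b-x)_+\le b+e^{-ax}$, so (\ref{level}) gives $\Lambda(b)\le C(1+b)/t$. Splitting the integral at $b=t^{-1/2}$, we get
\[ P(1)\le e^{|\lambda|\sqrt t}P(a)+\frac Ct\int_{t^{-1/2}}^\infty(1+b)e^{-b}db=P(a)+o(1). \]
As $Z(1)\ge1-o(1)$, it follows from (\ref{Pa}) that
\[ \NAmu^\lambda(\cY,\cL;1)=2\pi c_0-2\pi\frac{P(1)}{Z(1)}+\lambda\sigma\ge\mu_*-o(1). \]

Now let $\lambda<0$ be arbitrary. The function $\lambda\mapsto\sup\NAmu^\lambda$ is convex and finite, hence continuous. By Jensen's inequality, $\cmu^\lambda(\omega)-\lambda(n-\log V)$ is non-decreasing in $\lambda$. For $\lambda'\in2\pi\mathbb Q\cap[\lambda,0]$, we thus have
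\[ \inf\cmu^\lambda\le\sup\NAmu^{\lambda'}+(\lambda-\lambda')(n-\log V). \]
Letting $\lambda'\to\lambda$ completes the proof.
\end{proof}

\section{Observations}\label{Observations}

\subsection{The infimum of the $W$-entropy for a fixed test configuration}

\begin{proof}[Proof of Theorem \ref{partial} (1)]
The case $\rho=0$ is clear, so let $\rho>0$. Put $h_\omega=-\rho\dot\ell_0$, where $\ell$ is the ray starting at $\omega$. The law of $h_\omega$ is determined by $\DHm_\cL$. Hence the claim is
\[ \sup_\omega Q(\omega,h_\omega)=-2\pi N_\cL(\rho). \]

The inequality $\le$ is shown in the proof of \cite[Corollary 3.22]{Ino1} for snc smooth test configurations dominating $X\times\mathbb C$. In general, take such a resolution $\tilde\cX$ and a vertical divisor $D$ with $\cL-\e D$ relatively ample for small $\e>0$. By maximality, the ray of $\cL-\e D$ differs from $\ell_\tau$ by at most $C\e\tau$. So the initial velocities converge uniformly as $\e\to0$. The inequality passes to the limit, because $Q(\omega,\cdot)$ is lower semicontinuous under uniform convergence.

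For the converse, take a basis $s_i$ of $H^0(X,kL)$ adapted to the filtration, with weights $l_i$ and $k$ sufficiently divisible. Consider the smooth subgeodesic
\[ \phi_\tau=\frac1{2\pi k}\log\sum_i|s_i|^2e^{2\pi\rho l_i\tau},\qquad\omega_\tau=\omega_{\phi_\tau},\quad f=-\dot\phi_\tau,\quad\nu_\tau=e^f\omega_\tau^{[n]}. \]
Each $\omega_\tau$ is induced by an embedding of $X$ in a fixed projective space, and $f$ is the restriction of a fixed smooth function. Hence $s(\omega_\tau)\le C$ and $|f|+|\Delta f|\le C$, so that $S_f\le C$. Maximality of the geodesic ray gives $h:=h_{\omega_\tau}\le f$. By (\ref{square}),
\[ Q(\omega_\tau,h)\ge\int_XS_fe^h\omega_\tau^{[n]}\ge Q(\omega_\tau,f)-C\int_X(e^f-e^h)\omega_\tau^{[n]}. \]
The last integral equals $\nu_\tau(X)-Z_\cL(\rho)$, which tends to $0$ by \cite[Theorem 3.17]{Ino1}. It remains to show $\limsup_{\tau\to\infty}Q(\omega_\tau,f)\ge-2\pi N_\cL(\rho)$.

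A smooth $U(1)$-invariant metric on $K^{\log}_{\tilde\cX/\mathbb C}$ gives volume forms $\Omega_\tau$ on the fibres over $|z|^2=e^{-2\pi\rho\tau}$. Put $F=\log(\omega_\tau^{[n]}/\Omega_\tau)$. Since $\dot F+\partial_\tau\log\Omega_\tau=-\Delta f$, integration by parts gives
\[ Q(\omega_\tau,f)=\int_X\big(\tr_{\omega_\tau}\Ric(\Omega_\tau)+\partial_\tau\log\Omega_\tau\big)\nu_\tau+\frac d{d\tau}\int_XF\nu_\tau+\int_XFc(\phi)\nu_\tau. \]
The first term tends to $-2\pi N_\cL(\rho)$, again by \cite[Theorem 3.17]{Ino1}. For the second, we have $\Omega_\tau(X)=O(\tau^n)$ by \cite[Lemma 3.11]{BHJ2}, so Jensen's inequality gives $\int_XF\nu_\tau\ge-C\log(2+\tau)$.

The third term is integrable over $\tau\in[0,\infty)$. Indeed, its absolute integral is at most $C\int_{\{|z|\le1\}}|F|\Theta^{n+1}$, where $\Theta$ is the pull-back of the Fubini--Study form to $\tilde\cX$. Locally on $\tilde\cX$, the function $F$ is a smooth function plus the logarithm of a non-zero real analytic function, so this integral is finite. Averaging the identity over $[0,T]$ and letting $T\to\infty$ proves the claim.
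\end{proof}

\subsection{Elliptic curves}

Let $X=\mathbb C/((V/l)\mathbb Z+\sqrt{-1}\,l\mathbb Z)$, with $l>0$ and rational $V>0$. Let $\omega_0$ be the flat metric of area $V$, let $y$ be the imaginary part of the coordinate, and let $L$ have degree $V$.

\subsubsection{The supremum for a fixed metric}

\begin{proof}[Proof of Theorem \ref{partial} (2)]
Take $\omega=e^{F(y)}\omega_0\in\mathcal H(X,L)$ with $F$ non-constant. For $\lambda\le0$, the maximizer $f$ of $\cW^\lambda(\omega,\cdot)$ is smooth and unique modulo constants, and $S_f-\lambda f$ is constant \cite[Section 2]{Ino1}. So $f$ depends only on $y$. It is non-constant, as $s(\omega)$ is. Since its maximum is attained along a circle,
\begin{equation}\label{sqrt}
\omega(\{f>\max f-\e\})\ge C^{-1}\sqrt\e
\end{equation}
for small $\e$.

Suppose (\ref{partial sup}) holds. Let $h_j$ be the functions $-\rho\dot\ell_0$ of a maximizing sequence, shifted so that $Z_{h_j}=Z_f$. By (\ref{deficit}), $\int_X|\partial e^{(h_j-f)/2}|^2e^f\omega\to0$. The Poincar\'e inequality then shows that $h_j\to f$ in measure. For a test configuration of a curve, $x\mapsto\DHm([x,\infty))$ is concave on the interior of the set where it is positive \cite[Section 5]{BHJ1}. Passing to the limit, $b\mapsto\omega(\{f\le b\})$ is concave on $(\min f,\infty)$. It is therefore Lipschitz near $\max f$, which contradicts (\ref{sqrt}).
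\end{proof}

\subsubsection{A gap for positive $\lambda$}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $V\le2\pi/\lambda$ and $l>2\pi/\sqrt\lambda$. We show
\[ \sup\NAmu^\lambda\le\lambda(1-\log V)<\inf\cmu^\lambda. \]

For the first inequality, we may assume that the central fibre is reduced. We have $\DHm_K=0$. A non-trivial $v_E$ is $r\,\mathrm{ord}_p$ for some point $p$, where $r=A(v_E)$ is a positive integer. Then $E$ is a rational curve on which $\mathbb C^\times$ acts with generic stabilizer of order $r$. So $r\DHm_E$ is the Lebesgue measure of an interval. These intervals cover the support $[x_-,x_+]$ of $\DHm_\cL$, up to a point. By (\ref{N}),
\[ -N_\cL(\rho)\ge e^{-\rho x_-}-e^{-\rho x_+}. \]
Put $q=Ve^{-\rho x_-}/Z_\cL(\rho)\ge1$. Since $Ve^{-\rho x_+}\le Z_\cL(\rho)$, we get $-N_\cL/Z_\cL\ge(q-1)/V$. Moreover $\sigma_\cL\le1+\log(q/V)\le1-\log V+(q-1)$. Therefore
\[ \NAmu^\lambda\le\lambda(1-\log V)+(\lambda-2\pi/V)(q-1)\le\lambda(1-\log V). \]

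For the second inequality, suppose that $\omega_j=e^{F_j}\omega_0$ satisfy $\cmu^\lambda(\omega_j)\le\lambda(1-\log V)+\e_j$ with $0<\e_j\to0$. For a Lipschitz function $u>0$ with $Z=\int_Xu\,\omega_j$, this gives
\begin{equation}\label{logSob}
\int_X\Big(\mathrm{Re}\langle\partial u,\partial F_j\rangle+\frac{|\partial u|^2}u\Big)\omega_0+\e_jZ\ge\lambda\int_Xu\log\frac{Vu}Z\,\omega_j\ge0.
\end{equation}
Here and below, norms and areas $|\cdot|$ refer to $\omega_0$.

We claim $e^{F_j}\to1$ in $L^1$. For $b\in\mathbb R$ and $0<\eta\le1$, put $g=\min((F_j-b)_+,\eta)$. Taking $u=e^{-g/2}$ in (\ref{logSob}) gives $\int_X|\partial g|^2\omega_0\le8V\e_j$. Let $b_j$ be a median of $F_j$. If $b\ge b_j$, then $g$ vanishes on half of $X$, and the Sobolev inequality gives
\[ \eta^2|\{F_j>b+\eta\}|\le\|g\|_2^2\le C\|\partial g\|_1^2\le C'\e_j|\{F_j>b\}|. \]
If $b+\eta\le b_j$, the same argument for $\eta-g$ gives $\eta^2|\{F_j<b\}|\le C'V\e_j$. Hence $F_j-b_j\to0$ in measure, and $|\{F_j-b_j>k\}|\le V(C'\e_j)^k$ for $k\in\mathbb N$. It follows that $e^{F_j-b_j}\to1$ in $L^1$. As $\omega_j$ has area $V$, we get $b_j\to0$, which proves the claim.

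Now put $w=\cos(2\pi y/l)$, and add the inequalities (\ref{logSob}) for $u_\pm=1\pm\eta w$ with $\eta<1$. The terms containing $\partial F_j$ cancel. Letting $j\to\infty$, we obtain
\[ \sum_\pm\int_X\frac{|\partial u_\pm|^2}{u_\pm}\omega_0\ge\lambda\sum_\pm\int_Xu_\pm\log u_\pm\,\omega_0. \]
Dividing by $\eta^2$ and letting $\eta\to0$ gives $2\int_X|\partial w|^2\omega_0\ge\lambda\int_Xw^2\omega_0$. This says $(2\pi/l)^2\ge\lambda$, contrary to the choice of $l$.
\end{proof}

\subsection{A remark on uniqueness}

We record that the uniqueness of $\mu^\lambda$-cscK metrics modulo automorphisms for $\lambda\le0$, which is Conjecture 1.1 of \cite{Ino1}, follows from results already in that paper. Let $\omega$ be a $\check\mu^\lambda_\xi$-cscK metric. It is invariant under a maximal compact torus whose Lie algebra $\mathfrak t$ contains $\xi$ \cite[Appendix B]{Lah}. On $\mathfrak t$, the $\mu$-entropy for vectors is $\xi'\mapsto\cW^\lambda(\omega,\mu_{\xi'})$, where $\mu_{\xi'}$ is the Hamiltonian of $\xi'$. By \cite[Theorem 2.7]{Ino1}, $\mu_\xi$ is the only maximizer of $\cW^\lambda(\omega,\cdot)$ modulo constants. So $\xi$ is the only maximizer on $\mathfrak t$. This is the statement to which \cite[Corollary 3.24]{Ino1} reduces the conjecture.

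\end{document}
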